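\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,url}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\newcommand{\bv}{\mathbf r}
\newcommand{\p}{\mathbf p}
\newcommand{\Mrig}{M_{d\text{-}\mathrm{rigid}}}

\begin{document}

\title{A short proof of the hitting time theorem for rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lew, Nevo, Peled and Raz proved that, for every fixed $d\ge1$, the first graph of minimum degree $d$ in the Erd\H{o}s--R\'enyi evolution is rigid in $\R^d$ with high probability. We give a short and self-contained proof. It uses no expansion property and no rigid partition, and its union bounds run only over vertices and pairs of vertices.
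\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph on the vertex set $[n]$, where $n\ge d+1$, and let $\p:[n]\to\R^d$. The \emph{framework} $(G,\p)$ is \emph{rigid} if the points cannot be moved continuously, with all edge lengths held fixed, so as to change the distance between some two of them. We take $\p$ to be \emph{generic}, meaning that its $dn$ coordinates are algebraically independent over $\mathbb Q$.

For generic $\p$, rigidity is a matter of linear algebra. To each pair $uv$ assign the vector $\bv_{uv}\in(\R^d)^n$ whose block at $u$ is $\p(u)-\p(v)$, whose block at $v$ is $\p(v)-\p(u)$, and whose other blocks vanish. The vectors $\bv_e$, $e\in G$, are the rows of the \emph{rigidity matrix} of $G$. Its rank is the same for all generic $\p$, as its minors are integer polynomials in the coordinates. Asimow and Roth~\cite{AR1,AR2} showed that this rank is at most $dn-\binom{d+1}2$, with equality exactly when $(G,\p)$ is rigid. In the case of equality, $G$ is called \emph{$d$-rigid}.

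A $d$-rigid graph on $n\ge d+2$ vertices has minimum degree $\delta(G)\ge d$. Indeed, deleting a vertex $v$ and applying the rank bound to what remains shows that the rank is at most $\deg(v)+d(n-1)-\binom{d+1}2$. In random graphs, low degrees turn out to be the only obstruction. For $d=1$, where rigidity means connectivity, this goes back to Erd\H{o}s and R\'enyi~\cite{ER} and to Bollob\'as and Thomason~\cite{BT}. Jackson, Servatius and Servatius~\cite{JSS} found the sharp threshold for $d=2$. For general $d$, the threshold was located up to a constant factor in~\cite{KT,JT}, and Lew, Nevo, Peled and Raz~\cite{LNPR} then proved the following hitting time theorem.

Insert the edges of $K_n$ one at a time in a uniformly random order, and let $G(n,M)$ consist of the first $M$ of them. Put
\begin{align*}
\Mrig&:=\min\{M: G(n,M)\text{ is $d$-rigid}\},\\
M_d&:=\min\{M:\delta(G(n,M))=d\}.
\end{align*}
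An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{LNPR}}]\label{thm:main}
For every fixed $d\ge1$, a.a.s.\ $\Mrig=M_d$.
\end{theorem}

As explained in~\cite{LNPR}, the theorem yields the sharp threshold for $d$-rigidity of the binomial random graph $\cG(n,p)$, as well as the hitting time for generic global rigidity. Our purpose is to give it a simpler proof.

\subsection*{Earlier proofs}
The argument of~\cite{LNPR}, modeled on work of \L uczak and Peled~\cite{LP}, has three steps. An adaptive coupling shows that the rigidity closure of the graph is dense. A degree count and a greedy construction then produce a giant clique in the closure. Finally, the clique absorbs the other vertices by an expansion property of all sets of at most $n/2$ vertices. That property is proved by a union bound over these sets, in two ranges of sizes, using a fine estimate of $M_d$.

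Krivelevich, Lew and Michaeli~\cite{KLM1} gave a second proof, which also allows $d$ to grow slowly. They show that a graph with a suitable \emph{rigid partition} is rigid, and they find such a partition at time $M_d$. This method is developed further in~\cite{KLM2,KLM3}. Peled and Peleg~\cite{PP} treat $\cG(n,p)$ in growing dimension by combining the three steps above with ideas of Vill\'anyi~\cite{Vil}.

The proof given here is closest to that of~\cite{LNPR}, from which we take the idea of working in the closure. It differs in two ways. First, we do not search for a clique. We choose $d$ vertices in advance, and a double count shows that the closure joins almost every vertex to all of them early in the process. Second, the set $A$ of vertices so joined is independent of the edges that arrive later. Hence only this one set has to be examined, and expansion is not needed. It suffices to check that no two adjacent vertices outside $A$ both have fewer than $d$ neighbors in $A$, and a crude estimate of $M_d$ is enough for that.

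The individual tools are known. Observation~\ref{obs:order} is the classical $0$-extension argument (see~\cite{TW}). Inequality~\eqref{eq:count} is a form of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}, proved by double counting in the manner of G\"artner and Welzl~\cite{GW}. Hoffman, Kahle and Paquette~\cite{HKP} combined rank increments with symmetry in the study of random complexes. Exposing the edges in two rounds is standard, and so is finishing with an independent set of exceptional vertices, a version of which appears in~\cite[Section 4]{LNPR}. All of these steps are proved below.

\medskip
Outline: Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two propositions, whose proofs occupy Sections~\ref{sec:anchor} and~\ref{sec:indep}. Section~\ref{sec:open} records two questions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout, $d$ is fixed and $n$ is large. The \emph{closure} of a graph $G$ on $[n]$ is the graph
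\[
\sC_d(G)=\left\{f\in\binom{[n]}2~:~\bv_f\in\operatorname{span}(\bv_e:e\in G)\right\}.
\]
It contains $G$, is monotone in $G$, and does not depend on the generic embedding. The following observation is all the geometry that remains.

\begin{observation}\label{obs:order}
Suppose that the vertices can be listed as $v_1,\dots,v_n$ so that, in $\sC_d(G)$, each $v_i$ has at least $\min(i-1,d)$ earlier neighbors. Then $G$ is $d$-rigid.
\end{observation}

\begin{proof}
For each $i$, choose $\min(i-1,d)$ such neighbors $u$ and take the vectors $\bv_{v_iu}$. They vanish at all vertices after $v_i$. Their blocks $\p(v_i)-\p(u)$ at $v_i$ are linearly independent, since any $d+1$ of the points are affinely independent. The chosen vectors thus form a block triangular matrix of full row rank. There are $\sum_i\min(i-1,d)=dn-\binom{d+1}2$ of them, and they all lie in the row space of the rigidity matrix of $G$.
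\end{proof}

We run the evolution in continuous time. Give each pair of vertices an independent Poisson clock of rate
\[
\lambda=\frac{\log n}{n},
\]
and let $G_t\sim\cG(n,1-e^{-\lambda t})$ consist of the pairs whose clock has rung by time $t$. The first rings occur in a uniformly random order. So we may identify $G(n,M_d)$ with $G_\tau$, where $\tau$ is the first time at which $\delta(G_t)=d$.

Let $S=\{1,\dots,d\}$, and define
\begin{align*}
A&=\{v\in[n]~:~vs\in\sC_d(G_{0.1})\text{ for every }s\in S\setminus\{v\}\},\\
B&=\{v\in[n]\setminus A~:~v\text{ has fewer than $d$ neighbors in $A$ in the graph }G_\tau\}.
\end{align*}

\begin{proposition}[Most vertices are joined to $S$]\label{prop:anchor}
A.a.s.\ $S\subseteq A$ and $|A|\ge0.9n$.
\end{proposition}

\begin{proposition}[The exceptions are non-adjacent]\label{prop:indep}
A.a.s.\ no edge of $G_\tau$ has both ends in $B$.
\end{proposition}

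\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:intro} that $d$-rigidity forces minimum degree at least $d$, so $\Mrig\ge M_d$. It remains to show that $G_\tau$ is $d$-rigid whenever the events in both propositions hold. List the vertices in four consecutive groups,
\[
S,\qquad A\setminus S,\qquad [n]\setminus(A\cup B),\qquad B,
\]
and consider the graph $\sC_d(G_\tau)$. We may also assume that $\tau>0.9$, which holds a.a.s.\ by~\eqref{eq:window} below. Then this graph contains both $\sC_d(G_{0.1})$ and $G_\tau$.

By the definition of $A$, the first group is a clique, and each vertex of the second group is adjacent to all of its $d$ vertices. By the definition of $B$, each vertex of the third group has at least $d$ neighbors in $A$. Each vertex of the last group has at least $d$ neighbors in $G_\tau$ by the definition of $\tau$. None of these lies in $B$, so they all come earlier in the list. Hence Observation~\ref{obs:order} applies.
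\end{proof}

\section{Proof of Proposition~\ref{prop:anchor}}\label{sec:anchor}

Write $G=G_{0.1}$, so that $G\sim\cG(n,p)$ with $p=(0.1+o(1))\log n/n$. Call a pair $e$ \emph{essential} if $e\in G$ and $e\notin\sC_d(G-e)$. The vectors $\bv_e$ of the essential pairs are linearly independent, because none is spanned by the others. So there are at most $dn$ essential pairs. On the other hand, the event $e\in G$ is independent of the graph $G-e$, whence
\[
\PP(e\text{ is essential})=p\,\PP\big(e\notin\sC_d(G-e)\big)\ge p\,\PP\big(e\notin\sC_d(G)\big).
\]
Summing over all pairs gives
\begin{equation}\label{eq:count}
\sum_{e\in\binom{[n]}2}\PP\big(e\notin\sC_d(G)\big)\le\frac{dn}p=o(n^2).
\end{equation}
Relabeling the vertices preserves both the law of $G$ and the genericity of the embedding. The $\binom n2$ terms of the sum are therefore equal, and each is $o(1)$. Hence $\PP(v\notin A)\le d\cdot o(1)=o(1)$, uniformly in $v$. A union bound over the $d$ vertices of $S$ shows that a.a.s.\ $S\subseteq A$, and Markov's inequality shows that a.a.s.\ $n-|A|\le0.1n$. \qed

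\section{Proof of Proposition~\ref{prop:indep}}\label{sec:indep}

We need one binomial estimate. Fix a time interval of constant length $t>0$, a vertex $v$, and a set $U\subseteq[n]\setminus\{v\}$ with $|U|\ge0.9n$. A given clock rings in the interval with probability $q=1-e^{-\lambda t}\le\lambda t$. Thus the probability that fewer than $d$ of the pairs $vu$, $u\in U$, ring in the interval is
\begin{equation}\label{eq:bin}
\sum_{j<d}\binom{|U|}jq^j(1-q)^{|U|-j}\le e^{-\lambda t(0.9n-d)}\sum_{j<d}(t\log n)^j=n^{-0.9t+o(1)}.
\end{equation}

We also need the classical fact that
\begin{equation}\label{eq:window}
0.9<\tau\le2\qquad\text{a.a.s.},
\end{equation}
whose proof we recall. By~\eqref{eq:bin}, the expected number of vertices of degree less than $d$ in $G_2$ is at most $n^{-0.8+o(1)}$, which gives the upper bound. The number $X$ of isolated vertices of $G_{0.9}$ satisfies $\E X\ge n^{0.1}$ and $\E[X(X-1)]\le e^{0.9\lambda}(\E X)^2$. Hence a.a.s.\ $X>0$ by Chebyshev's inequality, which gives the lower bound.

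Now let $H$ be the graph of all pairs that ring during $(0.1,0.9]$, whether or not they have rung before. Let $B'$ be the set of vertices outside $A$ that have fewer than $d$ neighbors in $A$ in the graph $H$. When~\eqref{eq:window} holds we have $H\subseteq G_\tau\subseteq G_2$, and so $B\subseteq B'$. It is therefore enough to show that a.a.s.\ no edge of $G_2$ has both ends in $B'$.

Fix a pair $uv$, and condition on $G_{0.1}$ and on the clock of $uv$. This determines the set $A$. It also determines whether $uv\in G_2$, an event of probability at most $2\lambda$. Suppose that $|A|\ge0.9n$ and $u,v\notin A$. The $2|A|$ pairs joining $u$ or $v$ to $A$ are distinct from each other and from $uv$. Their rings during $(0.1,0.9]$ are thus independent of one another and of the conditioning. Applying~\eqref{eq:bin} to both $u$ and $v$, with $t=0.8$ and $U=A$, we obtain
\[
\PP\big(|A|\ge0.9n,\ uv\in G_2,\ u,v\in B'\big)\le2\lambda\left(n^{-0.72+o(1)}\right)^2=n^{-2.44+o(1)}.
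\]
The sum of this bound over all pairs $uv$ tends to $0$, and a.a.s.\ $|A|\ge0.9n$ by Proposition~\ref{prop:anchor}. This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
It is noted in~\cite{LNPR} that Theorem~\ref{thm:main} extends to Graver's abstract rigidity matroids~\cite{Gra}. So does the present proof. These matroids obey the same rank bound, and joining a new vertex to at most $d$ old ones preserves independence in them~\cite{Gra,GSS}, which gives Observation~\ref{obs:order}. They need not be invariant under relabeling, so we let $S$ be a uniformly random $d$-set, independent of the clocks. Writing $\Sigma=o(n^2)$ for the sum in~\eqref{eq:count}, we then have
\[
\PP(S\not\subseteq A)\le\frac{d(d-1)}{n(n-1)}\,\Sigma=o(1),
\qquad
\E\big[n-|A|\big]\le\frac{2d}n\,\Sigma=o(n).
\]
This gives Proposition~\ref{prop:anchor}, and in the proof of Proposition~\ref{prop:indep} we condition on $S$ as well.
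\end{remark}

\section{Open Problems}\label{sec:open}

The proof uses that $d$ is small when it asks a prescribed set of $d$ vertices to be a clique in the closure. The results of~\cite{KLM1,PP} reach much larger dimensions by heavier methods. Is there a comparably short argument when $d$ is of order $\log n$?

Like the proof in~\cite{LNPR}, ours shows only that the distances within $A$ are fixed by the whole of $G_{0.1}$, and not that $A$ induces a rigid subgraph. The same distinction arises at constant average degree. For $d\ge2$, Peled~\cite{Pel} proved that a giant clique appears in the closure of $\cG(n,c/n)$ at the $d$-orientability threshold. It is conjectured in~\cite{LNPR} that a giant induced $d$-rigid subgraph appears at the same point. To our knowledge, this remains open for $d\ge3$.

\end{document}
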